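\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\be}{\boldsymbol{\varepsilon}}

\begin{document}

\title{A Short Proof of the Bernstein-type Inequality for High Dimensional Linear Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Robust estimation for fat-tailed time series rests on exponential bounds for sums of truncated observations. Liu and Zhang gave such a bound, free of logarithmic factors, for bounded Lipschitz transformations of high dimensional linear processes whose innovations have only a finite variance. We give a short and self-contained proof of their inequality. It combines a standard symmetrization with the mean value theorem for $\sinh$, and it estimates no moment beyond the second. The proof also gives smaller constants and removes the restriction on the sample size.
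\end{abstract}

\section{Introduction}

High dimensional time series often have fat tails, and a common remedy is to truncate the observations before averaging them. The analysis of the resulting estimators calls for a version of the inequality of \citet{bernstein} for bounded but dependent summands.

Many such versions are known. They cover Markov chains (\citet{adamczak}), strongly mixing sequences (\citet{mpr}), other mixing processes and dynamical systems (\citet{hang}), and processes with geometrically decaying functional dependence measures (\citet{zhang}). Each of these bounds loses a power of $\log n$. For contracting recursions, \citet{dedecker} avoid this loss under a Bernstein moment condition on the effect of the innovations.

For linear processes, \citet{liu} obtained a bound with no logarithmic loss, assuming only a finite variance. Their proof writes the sum as a martingale and splits a bound on each increment into a large and a small part. It estimates all moments of both parts, applies Stirling's formula and sums the exponential series. Innovations before and after time zero are handled separately. Recently, \citet{xu} gave a log-free bound for truncations of scalar, possibly nonstationary, linear processes, also by means of martingale differences.

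In this paper we prove the inequality of Liu and Zhang from second moments alone. A known extension of the inequality of \citet{mcdiarmid}, due to \citet{kontorovich}, reduces the problem to bounding $\E\cosh(\lambda T)$, where $T$ is the effect of resampling one innovation, as in the coupling of \citet{wu}. Like Liu and Zhang, we control the effect at each lag by the smaller of the uniform bound and the Lipschitz bound. The new step is to write
\[
\E\cosh(\lambda T)=1+2\,\E\sinh^2(\lambda T/2)
\]
and to bound $\sinh(\lambda T/2)$ by a \emph{linear} combination of the effects at the individual lags. The triangle inequality in $L^2$ then replaces all the moment estimates.

Section 2 describes the model, states the results and compares them with those of \citet{liu}. Section 3 concludes. The complete proofs, including that of the symmetrization lemma, are in the Appendix.

We use the following notation. The Euclidean norm of a vector $v$ is $|v|_2$, the spectral norm of a matrix $A$ is $\|A\|$, and $e_1,\dots,e_p$ is the standard basis of $\R^p$. For a random variable $Y$ we write $\|Y\|_2=(\E Y^2)^{1/2}$. Given weights $g_1,\dots,g_p\ge0$ with $\sum_l g_l=1$, we put $|v|_g=\sum_{l=1}^p g_l|v_l|$.

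\section{Bernstein-type Inequalities for High Dimensional Linear Processes}

Let $\varepsilon_{il}$, $i\in\mathbb Z$, $1\le l\le p$, be i.i.d.\ with mean zero and variance $\sigma^2<\infty$, and let $\be_i=(\varepsilon_{i1},\dots,\varepsilon_{ip})^\top$. The model is
\begin{equation}\label{model}
X_i=\mu+\sum_{k=0}^\infty A_k\be_{i-k},
\end{equation}
where $\mu\in\R^p$ and the real $p\times p$ matrices $A_k$ satisfy $\sum_k\mathrm{tr}(A_k^\top A_k)<\infty$. Dependence is measured as in \citet{liu}: for some $0<\rho_0<1$ and $\gamma,\tau\ge1$,
\begin{equation}\label{decay}
\|A_k\|\le\gamma\rho_0^{k/\tau}\qquad\text{for all }k\ge0.
\end{equation}
Both $\gamma$ and $\tau$ may grow with $p$.

\begin{ex}[Vector Autoregression]
The model $X_i=AX_{i-1}+\be_i$ corresponds to $A_k=A^k$. As Liu and Zhang observe, if $\|A^\tau\|\le\rho_0$ for an integer $\tau\geq 1$, then \eqref{decay} holds with $\gamma=\rho_0^{-1}\max_{0\le k<\tau}\|A^k\|$.
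\end{ex}

We consider functions $G:\R^p\to\R$ such that, for some weights $g$ as above,
\begin{equation}\label{lip}
|G(u)-G(v)|\le|u-v|_g\qquad\text{for all }u,v\in\R^p,
\end{equation}
and we write $S_n=\sum_{i=1}^n\{G(X_i)-\E G(X_i)\}$. For independent summands with variance $v$ that are bounded by $M$, the classical tail bound is $\exp\{-x^2/(2nv+2Mx/3)\}$. The main theorem gives a bound of the same shape for $S_n$.

\begin{thm}\label{main}
Let $X_i$ follow \eqref{model}, and let $G$ satisfy \eqref{lip} and $|G|\le M$ for some $M>0$. Then for every $\lambda>0$,
\begin{equation}\label{mgf}
\log\E\,\me^{\lambda S_n}\le n\sigma^2\lambda^2\Big(\sum_{k=0}^\infty\me^{(k+1)M\lambda}\|A_k\|\Big)^2.
\end{equation}
If \eqref{decay} holds, then for all $n\ge1$ and $x>0$,
\begin{equation}\label{tail}
\Prob(S_n\ge x)\le\exp\bigg\{-\frac{x^2}{K_1n\sigma^2\tau^2\gamma^2+K_2\tau Mx}\bigg\},
\end{equation}
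where
\[
K_1=\frac{16}{\rho_0^2[\log(1/\rho_0)]^2},\qquad K_2=\frac{4}{\log(1/\rho_0)}.
\]
\end{thm}

\begin{rem}
The main theorem of \citet{liu}, which is the first theorem of their Section 2, assumes in addition that $\tau\le n$. It asserts \eqref{tail} with a factor $2$ in front and with $K_1,K_2$ replaced by
\[
C_1=\frac{16\me^2}{\sqrt{2\pi}\rho_0^4[\log(1/\rho_0)]^3},\qquad C_2=\frac{8\me}{\log(1/\rho_0)}.
\]
Since $\rho_0^2\log(1/\rho_0)<1$, we have
\[
\frac{C_1}{K_1}=\frac{\me^2}{\sqrt{2\pi}\,\rho_0^2\log(1/\rho_0)}>1,\qquad\frac{C_2}{K_2}=2\me>1.
\]
Thus Theorem \ref{main} implies their theorem, with its stated constants, for every $\rho_0\in(0,1)$.
\end{rem}

\begin{rem}
Inequality \eqref{mgf} shows why no logarithm appears. One innovation changes each summand by at most $2M$, so its total effect up to lag $k$ is at most $2M(k+1)$. Linearizing at that lag therefore costs only the factor $\me^{(k+1)M\lambda}$. The decay \eqref{decay} absorbs this factor for $\lambda$ up to order $1/(M\tau)$, a range that does not depend on $n$.
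\end{rem}

\begin{rem}
In its arXiv version, the proof of Liu and Zhang uses the bound $\sum_{l,r}g_l|(A_k)_{lr}|\le\gamma\rho_0^{k/\tau}$. This does not follow from \eqref{decay}. For $g=e_1$ and $A_1=\rho_0p^{-1/2}e_1(1,\dots,1)$, we have $\|A_1\|=\rho_0$, while the sum equals $\rho_0\sqrt p$. The estimate \eqref{second} below takes absolute values only after applying $A_k$, and so needs only the spectral norm.
\end{rem}

Liu and Zhang also state a companion bound for unbounded $G$ and innovations with an exponential moment. It follows from the same reduction and is not needed for Theorem \ref{main}.

\begin{thm}\label{companion}
Let $X_i$ follow \eqref{model}, let \eqref{decay} hold, and suppose that $\E\exp(c_0|\varepsilon_{il}|)=\theta<\infty$ for some $c_0>0$. If $G$ satisfies \eqref{lip}, then for all $n\ge1$ and $x>0$,
\[
\Prob(S_n\ge x)\le\exp\bigg\{-\frac{x^2}{K_3^2n\theta^2\tau^2\gamma^2+K_3\gamma\tau x}\bigg\},\qquad K_3=\frac{2}{c_0(1-\rho_0)}.
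\]
\end{thm}

\section{Concluding Remarks}

The log-free Bernstein inequality for linear processes follows from symmetrization, the mean value theorem and a variance computation. The proof of Theorem \ref{main} uses only that the centered vectors $\be_i$ are independent and have covariance matrices at most $\sigma^2I_p$, so their coordinates may be dependent. Linearity serves one purpose: the effect of resampling an innovation has a bound that does not involve the other innovations. General nonlinear processes lack this property, and the argument does not cover them.

\begin{thebibliography}{99}

\bibitem[Adamczak(2008)]{adamczak}
Adamczak, R. (2008). A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13, 1000--1034.

\bibitem[Bernstein(1946)]{bernstein}
Bernstein, S. N. (1946). \emph{The Theory of Probabilities}. Gastehizdat, Moscow.

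\bibitem[Birrell(2025)]{birrell}
Birrell, J. (2025). Concentration inequalities for stochastic optimization of unbounded objective functions with application to denoising score matching. arXiv:2502.08628.

\bibitem[Davis and Drusvyatskiy(2018)]{davis}
Davis, D. and Drusvyatskiy, D. (2018). Graphical convergence of subgradients in nonconvex optimization and learning. arXiv:1810.07590.

\bibitem[Dedecker and Fan(2015)]{dedecker}
Dedecker, J. and Fan, X. (2015). Deviation inequalities for separately Lipschitz functionals of iterated random functions. \emph{Stochastic Process. Appl.} 125, 60--90.

\bibitem[Hang and Steinwart(2017)]{hang}
Hang, H. and Steinwart, I. (2017). A Bernstein-type inequality for some mixing processes and dynamical systems with an application to learning. \emph{Ann. Statist.} 45, 708--743.

\bibitem[Kontorovich(2014)]{kontorovich}
Kontorovich, A. (2014). Concentration in unbounded metric spaces and algorithmic stability. \emph{Proceedings of the 31st International Conference on Machine Learning}. arXiv:1309.1007.

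\bibitem[Liu and Zhang(2025)]{liu}
Liu, L. and Zhang, D. (2025). A Bernstein-type inequality for high dimensional linear processes with applications to robust estimation of time series regressions. \emph{Statist. Sinica} 35, 151--170. arXiv:2109.10354 (2021).

\bibitem[McDiarmid(1989)]{mcdiarmid}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

\bibitem[Merlev\`ede et~al.(2009)]{mpr}
Merlev\`ede, F., Peligrad, M. and Rio, E. (2009). Bernstein inequality and moderate deviations under strong mixing conditions. In \emph{High Dimensional Probability V}, 273--292. IMS.

\bibitem[Wu(2005)]{wu}
Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

\bibitem[Xu et~al.(2026)]{xu}
Xu, H., Guerrier, S., Li, R. and Ke, Y. (2026). On tail-robust autocovariance matrix estimation for high-dimensional and potentially nonstationary time series. arXiv:2609.04418.

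\bibitem[Zhang(2021)]{zhang}
Zhang, D. (2021). Robust estimation of the mean and covariance matrix for high dimensional time series. \emph{Statist. Sinica} 31, 797--820.

\end{thebibliography}

\appendix

\section{Proofs of Results in Section 2}

The first lemma comes from the proof of Theorem 1 in \citet{kontorovich}; see also \citet{davis} and \citet{birrell}. We write the usual martingale argument as an induction.

\begin{lem}\label{product}
Let $Z=(Z_1,\dots,Z_N)$ consist of independent random vectors, and let $Z'$ be an independent copy of $Z$. Let $f$ and $d_1,\dots,d_N$ be bounded measurable functions such that $|f(z)-f(z')|\le d_j(z_j,z_j')$ whenever $z$ and $z'$ differ only in the $j$th argument. Then
\[
\E\,\me^{f(Z)-\E f(Z)}\le\prod_{j=1}^N\E\cosh d_j(Z_j,Z_j').
\]
\end{lem}

\begin{proof}
For $N=1$, Jensen's inequality and the symmetry of $f(Z)-f(Z')$ give
\[
\E\,\me^{f(Z)-\E f(Z)}\le\E\,\me^{f(Z)-f(Z')}=\E\cosh\{f(Z)-f(Z')\}\le\E\cosh d_1(Z_1,Z_1').
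\]
For $N>1$, let $\bar f$ be $f$ averaged over $Z_N$. The case $N=1$, with $Z_1,\dots,Z_{N-1}$ held fixed, gives $\E\,\me^{f}\le\E\,\me^{\bar f}\cdot\E\cosh d_N(Z_N,Z_N')$. Since $\bar f$ has the same mean as $f$ and satisfies the hypothesis with $d_1,\dots,d_{N-1}$, induction completes the proof.
\end{proof}

\begin{lem}\label{linear}
If $y_0,\dots,y_m\in[0,b]$, then $\sinh\big(\sum_{k=0}^my_k\big)\le\sum_{k=0}^m\me^{(k+1)b}y_k$.
\end{lem}

\begin{proof}
Let $s_{-1}=0$ and $s_k=y_0+\dots+y_k\le(k+1)b$. By the mean value theorem,
\[
\sinh s_k-\sinh s_{k-1}\le y_k\cosh s_k\le\me^{(k+1)b}y_k.
\]
Now sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To prove \eqref{mgf}, we may assume that $A_k=0$ for $k>m$. Indeed, cutting the series \eqref{model} after $k=m$ does not increase the right side of \eqref{mgf}, and the left side is recovered as $m\to\infty$, because the series converges in $L^2$ and $G$ is bounded and continuous.

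Now $S_n$ is a bounded function of $\be_j$, $1-m\le j\le n$. The innovation $\be_j$ enters it at the lags in $I_j=\{0\le k\le m:1\le j+k\le n\}$. Replacing $\be_j$ by an independent copy $\be_j'$ moves $X_{j+k}$ by $A_k(\be_j'-\be_j)$. Whatever the values of the other innovations, it therefore changes $S_n$ by at most
\[
T_j=\sum_{k\in I_j}t_{jk},\qquad t_{jk}=\min\big\{2M,\,|A_k(\be_j-\be_j')|_g\big\}.
\]
By Lemma \ref{product},
\begin{equation}\label{reduce}
\E\,\me^{\lambda S_n}\le\prod_j\E\cosh(\lambda T_j).
\end{equation}

Since $\be_j-\be_j'$ has mean zero and covariance $2\sigma^2I_p$, Jensen's inequality for the weights $g_l$ gives
\begin{equation}\label{second}
\E\,t_{jk}^2\le\sum_{l=1}^pg_l\,\E\big[e_l^\top A_k(\be_j-\be_j')\big]^2=2\sigma^2\sum_{l=1}^pg_l|A_k^\top e_l|_2^2\le2\sigma^2\|A_k\|^2.
\end{equation}
Put $a_k=\me^{(k+1)M\lambda}\|A_k\|$. Apply Lemma \ref{linear} with $b=M\lambda$, taking $y_k=\lambda t_{jk}/2$ for $k\in I_j$ and $y_k=0$ otherwise. The triangle inequality in $L^2$ and \eqref{second} then yield
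\[
\E\cosh(\lambda T_j)=1+2\big\|\sinh(\lambda T_j/2)\big\|_2^2
\le1+\frac{\lambda^2}{2}\Big(\sum_{k\in I_j}\me^{(k+1)M\lambda}\|t_{jk}\|_2\Big)^2
\le1+\sigma^2\lambda^2\Big(\sum_{k\in I_j}a_k\Big)^2.
\]
Each $k\in\{0,\dots,m\}$ lies in exactly $n$ of the sets $I_j$, so
\begin{equation}\label{count}
\sum_j\Big(\sum_{k\in I_j}a_k\Big)^2\le\Big(\sum_ka_k\Big)\sum_j\sum_{k\in I_j}a_k=n\Big(\sum_ka_k\Big)^2.
\end{equation}
Together with \eqref{reduce} and $\log(1+y)\le y$, this proves \eqref{mgf}.

Now assume \eqref{decay}, and let $h=\log(1/\rho_0)/\tau$. For $M\lambda\le h/2$,
\[
\sum_{k=0}^\infty\me^{(k+1)M\lambda}\|A_k\|\le\gamma\sum_{k=0}^\infty\me^{(k+1)h/2-kh}=\frac{\gamma\me^h}{\me^{h/2}-1}\le\frac{2\gamma}{\rho_0h},
\]
where $\me^h\le1/\rho_0$ because $\tau\ge1$. Hence $\log\E\,\me^{\lambda S_n}\le V\lambda^2$ for $0<\lambda\le1/c$, with $V=4n\sigma^2\gamma^2/(\rho_0h)^2$ and $c=2M/h$. The choice $\lambda=x/(2V+cx)$ satisfies $\lambda\le1/c$ and $V\lambda\le x/2$. By Markov's inequality,
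\begin{equation}\label{chernoff}
\Prob(S_n\ge x)\le\me^{-\lambda x+V\lambda^2}\le\me^{-\lambda x/2}=\exp\Big\{-\frac{x^2}{4V+2cx}\Big\},
\end{equation}
which is \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{companion}]
Let $D=\gamma\tau/(1-\rho_0)$. Bernoulli's inequality gives $1-\rho_0\le\tau(1-\rho_0^{1/\tau})$, so $\sum_k\|A_k\|\le D$. By \eqref{chernoff} with $V=n\theta^2D^2/c_0^2$ and $c=D/c_0$, it suffices to show that
\begin{equation}\label{goal}
\log\E\,\me^{\lambda S_n}\le n\theta^2D^2\lambda^2/c_0^2\qquad\text{for }0<\lambda\le c_0/D.
\end{equation}
We may assume that $G$ is bounded. Indeed, clipping $G$ to $[-M,M]$ preserves \eqref{lip}, and since $G(X_i)$ is integrable, \eqref{goal} passes to the limit $M\to\infty$ by Fatou's lemma. As before, we may also assume that $A_k=0$ for $k>m$, so that \eqref{reduce} holds.

The coordinates $\xi_l$ of $\xi=\be_j-\be_j'$ are independent and symmetric, with $\E\cosh(c_0\xi_l)\le\theta^2$. For $|s|\le c_0$, the power series of $\cosh$ gives $\E\,\me^{s\xi_l}=\E\cosh(s\xi_l)\le1+\theta^2s^2/c_0^2$. Therefore
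\[
\E\cosh(u^\top\xi)=\E\,\me^{u^\top\xi}\le\exp\{\theta^2|u|_2^2/c_0^2\}\qquad\text{whenever }|u|_2\le c_0.
\]
Put $D_j=\sum_{k\in I_j}\|A_k\|$. If $D_j=0$, then $T_j=0$. Otherwise, omitting the lags with $A_k=0$,
\[
\lambda T_j\le\sum_{k\in I_j}\sum_{l=1}^p\frac{g_l\|A_k\|}{D_j}\,|u_{kl}^\top\xi|,\qquad u_{kl}=\frac{\lambda D_j}{\|A_k\|}A_k^\top e_l.
\]
The right side is a convex combination, and $|u_{kl}|_2\le\lambda D_j\le c_0$. By the convexity of $\cosh$, we get $\E\cosh(\lambda T_j)\le\exp\{\theta^2\lambda^2D_j^2/c_0^2\}$. Finally, \eqref{count} with $a_k=\|A_k\|$ gives $\sum_jD_j^2\le nD^2$, and \eqref{goal} follows from \eqref{reduce}.
\end{proof}

\end{document}
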